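\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\spana}{span}

\title[Mixed Steklov eigenvalues]{A short proof of the inequality between mixed Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ba\~nuelos, Kulczycki, Polterovich and Siudeja showed that, under the weak
John's condition, the $(n+1)$-st sloshing eigenvalue of a container is at
most its $n$-th Steklov--Dirichlet eigenvalue, and is strictly smaller in
dimensions three and higher. We give a short proof based on one identity for
the Fourier transform on the free surface. It needs neither unique
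continuation nor eigenvalue counting. The same identity shows that the
inequality is strict in dimension two as well, as those authors expected.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Mixed Steklov problems}\label{mixed}
Throughout the paper, $W\subset\R^d$, $d\ge2$, is a bounded domain with two
properties:
\begin{enumerate}
\item[(I)] {\it $W$ has Lipschitz boundary and lies in the half-space
$\{(x,y)\in\R^{d-1}\times\R:\ y<0\}$.}
\item[(II)] {\it $\partial W$ is the disjoint union of a bottom $B$ and a free
surface $F=F'\times\{0\}$, for some bounded Lipschitz domain
$F'\subset\R^{d-1}$.}
\end{enumerate}
The {\it Steklov--Neumann} (or {\it sloshing}) problem and the {\it
Steklov--Dirichlet} problem are, respectively,
\begin{align}
\Delta v&=0\ \text{in }W, & \partial_yv&=\mu v\ \text{on }F, &
\partial_\nu v&=0\ \text{on }B,\label{Neumann}\\
\Delta u&=0\ \text{in }W, & \partial_yu&=\lambda u\ \text{on }F, &
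u&=0\ \text{on }B,\label{Dirichlet}
\end{align}
where $\nu$ is the outer unit normal. Functions are complex-valued, boundary
values are traces, and solutions are weak. Thus \eqref{Neumann} says that
$v\in H^1(W)$ and
\begin{equation}\label{weak}
\int_W\nabla v\cdot\nabla\bar g=\mu\int_Fv\bar g
\qquad\text{for all }g\in H^1(W).
\end{equation}
For \eqref{Dirichlet}, the solution and the test functions are also required
to vanish on $B$.

We use only the basic spectral theory of these problems (see \cite{KKr,A}).
Their eigenvalues, repeated according to multiplicity, form sequences
\[
0=\mu_1<\mu_2\le\dots\to\infty,\qquad 0<\lambda_1\le\lambda_2\le\dots\to\infty,
\]
and the eigenfunctions can be chosen so that each of the systems $\{v_j\}$,
$\{u_j\}$ is orthonormal in $L^2(F)$. By Rayleigh's principle,
\begin{align}
\int_W|\nabla u|^2&\le\lambda_n\int_F|u|^2
&&\text{if }u\in\spana\{u_1,\dots,u_n\},\label{vardir}\\
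\int_W|\nabla v|^2&\ge\mu_{n+1}\int_F|v|^2
&&\text{if }v\in H^1(W),\ v\perp v_1,\dots,v_n,\label{varneum}
\end{align}
where orthogonality is in $L^2(F)$. A function giving equality in
\eqref{varneum} satisfies \eqref{weak} with $\mu=\mu_{n+1}$. (For
$g\perp v_1,\dots,v_n$ this is the vanishing of the first variation, and for
$g=v_1,\dots,v_n$ both sides are zero.)

\subsection{Main results}
The following definition and theorem are due to Ba\~nuelos, Kulczycki,
Polterovich and Siudeja \cite[section 1.2]{BKPS}.

\begin{defn}
The {\it weak John's condition} on $W$ is the requirement that
\begin{equation}\label{John}
a\int_We^{ay}\,dx\,dy\le|F'|\qquad\text{for every }a>0.
\end{equation}
\end{defn}

\begin{theorem}\label{main}
Let $W$ satisfy {\rm(I)}, {\rm(II)} and \eqref{John}, and let $n\ge1$. Then
$\mu_{n+1}\le\lambda_n$. If $d\ge3$, then $\mu_{n+1}<\lambda_n$.
\end{theorem}

Our main purpose is to simplify the proof of Theorem \ref{main}. A few more
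lines give the next statement, which was anticipated in a remark at the end of
\cite[section 4.2]{BKPS} and, to our knowledge, has not been proved before.

\begin{theorem}\label{plane}
Under the same assumptions, $\mu_{n+1}<\lambda_n$ also when $d=2$.
\end{theorem}

\begin{remark}
The standard John's condition $W\subset F'\times(-\infty,0)$ implies
\eqref{John}. Under this stronger hypothesis, a second theorem of \cite{BKPS}
derives $\mu_{n+1}<\lambda_n$ for all $d\ge2$ from domain monotonicity and the
corresponding inequality for the Laplacian. That assertion is contained in
Theorems \ref{main} and \ref{plane}. Its refinement for convex $F'$, which
rests on \cite{LW}, is not considered here.
\end{remark}

\subsection{Discussion}
Theorem \ref{main} is a counterpart of the inequality between the Neumann and
Dirichlet eigenvalues of the Laplacian proved by Friedlander \cite{Fri} and,
in strict form, by Filonov \cite{F}. Its planar case had been conjectured by
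Kulczycki and Kuznetsov \cite{KK}.

Our trial functions are the known ones. Exponentials were introduced in this
context in \cite{Fri}. The ideas of adjoining one of them to the Dirichlet
eigenfunctions, and of using the infinite supply of directions, come from
\cite{F}. The passage to mixed Steklov problems, including estimate
\eqref{energy} below, was made in \cite{BKPS}. In particular, our derivation
of the non-strict inequality is a condensed form of the one given there.

Most of the work in \cite{BKPS} goes into strictness, and this is the part we
replace. That proof first shows that the two problems have no common
eigenfunction, using extension by zero, Weyl's lemma and unique continuation.
It then adds a whole sloshing eigenspace to the trial space, estimates the
energy on a direct sum of three spaces, and counts eigenvalues. We use one
trial function for each direction, and observe that the integration by parts
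already needed for the non-strict inequality does the work of unique
continuation too. It suffices to write it for waves of {\it all} frequencies
$\xi$, as in \eqref{key}. At $|\xi|=\lambda_n$ this identity removes the cross
term in the energy, and at all other frequencies it recovers the Fourier
transform of the trace on $F$. In the plane it even determines explicitly the
eigenfunction that an equality case would produce.

Some of these devices have appeared in related settings. Hassannezhad and
Laptev \cite{HL} used the full family of waves to bound Riesz means of
sloshing eigenvalues. Examining equality in Rayleigh's principle is standard;
see, for instance, Schmatzler's abstract version of Filonov's method
\cite[section 3]{Sch}, where the absence of common eigenfunctions is a
hypothesis. Frank and Laptev \cite[section 2.2 of the arXiv version]{FL}
proposed another way to avoid unique continuation. In our notation, it relies
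on an optimal subspace in the min-max formula for $\mu_{n+1}$ being contained
in $\spana\{v_j:\mu_j\le\mu_{n+1}\}$. We cannot use this, since optimality
alone does not imply the inclusion: the span of
$v_1+\varepsilon v_N,v_2,\dots,v_{n+1}$, with $\mu_N>\mu_{n+1}$ and small
$\varepsilon\neq0$, is also optimal.

\subsection{Plan of the paper}
Section \ref{examples} gives two examples showing why strictness needs an
argument. The proofs, which do not depend on these examples, are in section
\ref{proofs}.

\section{Examples}\label{examples}

\subsection{Deep rectangles}\label{rect}
For $W=(0,\pi)\times(-l,0)$, separation of variables gives
$\mu_{n+1}=n\tanh nl$ and $\lambda_n=n\coth nl$ (cf.\ \cite[sections 2.1 and
4.1]{BKPS}). The gap closes as $l\to\infty$. On the half-strip both
eigenvalues equal $n$, with eigenfunctions $e^{ny}\cos nx$ and
$e^{ny}\sin nx$. Hence Theorem \ref{plane} fails without boundedness.

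\subsection{Equality in the weak John's condition}
Form a planar container by stacking three rectangles of unit height, centred
on the $y$-axis, whose widths from top to bottom are $4$, $3$ and $9$. Let $F$
be the top side. With $t=e^{-a}$,
\[
|F'|-a\int_We^{ay}=4-4(1-t)-3(t-t^2)-9(t^2-t^3)=t(1-3t)^2 .
\]
So \eqref{John} holds, with equality at $a=\log3$. Thus even for a bounded
container one may not assume that \eqref{John} is strict.

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\label{main:proof}
Put $\lambda=\lambda_n$, $U=\spana\{u_1,\dots,u_n\}$ and
\[
Q(f,g)=\int_W\nabla f\cdot\nabla\bar g-\lambda\int_Ff\bar g .
\]
For $\xi\in\R^{d-1}$ let
\[
e_\xi(x,y)=e^{i\xi\cdot x+|\xi|y},\qquad
\widehat f(\xi)=\int_{F'}f(x,0)\,e^{-i\xi\cdot x}\,dx .
\]
The function $e_\xi$ is harmonic and $\partial_ye_\xi=|\xi|e_\xi$. Since the
elements of $U$ vanish on $B$, Green's formula gives
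\begin{equation}\label{key}
Q(u,e_\xi)=(|\xi|-\lambda)\,\widehat u(\xi),\qquad u\in U,\quad\xi\in\R^{d-1}.
\end{equation}

Take any $\omega\in\R^{d-1}$ with $|\omega|=\lambda$. By \eqref{John} with
$a=2\lambda$,
\begin{equation}\label{energy}
Q(e_\omega,e_\omega)=2\lambda^2\int_We^{2\lambda y}-\lambda|F'|\le0 .
\end{equation}
As $e_\omega$ has no zeros on $B$, the space $U+\C e_\omega$ has dimension
$n+1$. It therefore contains a function $v=u+ce_\omega\ne0$ orthogonal to
$v_1,\dots,v_n$ in $L^2(F)$. By \eqref{varneum}, \eqref{key}, \eqref{vardir}
and \eqref{energy},
\begin{equation}\label{chain}
(\mu_{n+1}-\lambda)\int_F|v|^2\le Q(v,v)=Q(u,u)+|c|^2Q(e_\omega,e_\omega)\le0 .
\end{equation}
Here $\int_F|v|^2>0$, since otherwise $Q(v,v)\le0$ would make $v$ a constant
with zero trace. Hence $\mu_{n+1}\le\lambda$.

Suppose that $\mu_{n+1}=\lambda$. By \eqref{chain}, $v$ gives equality in
\eqref{varneum}, so it lies in the finite-dimensional sloshing eigenspace
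\[
K=\{f\in H^1(W):\ Q(f,g)=0\text{ for all }g\in H^1(W)\}.
\]
If $c$ were zero, \eqref{key} would give $\widehat v(\xi)=0$ for all
$|\xi|\neq\lambda$, which contradicts $\int_F|v|^2>0$ by Plancherel's theorem.
So $c\neq0$, and we have shown that
\begin{equation}\label{inclusion}
e_\omega\in U+K\qquad\text{whenever }|\omega|=\lambda .
\end{equation}
For $d\ge3$ this is impossible: there are infinitely many such $\omega$, and
distinct exponentials are linearly independent on $W$. \qed

\subsection{Proof of Theorem \ref{plane}}
We keep the notation of section \ref{main:proof} and choose the origin so that
$F'=(0,\ell)$. Suppose that $\mu_{n+1}=\lambda$. By \eqref{inclusion}, there
is $u\in U$ with $v=u+e_\lambda\in K$. We first show that on $F$ these
functions are a sine and a cosine, as for the half-strip in section
\ref{rect}.

For $\xi<0$ we have
$\nabla e_\lambda\cdot\nabla\overline{e_\xi}
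=\lambda(\xi+|\xi|)\,e_\lambda\overline{e_\xi}=0$, so \eqref{key} yields
\[
0=Q(v,e_\xi)=-(\xi+\lambda)\,\widehat u(\xi)-\lambda\,\widehat{e_\lambda}(\xi).
\]
The right-hand side is an entire function of $\xi$, and hence vanishes on all
of $\R$. Let $\varphi$ equal $u(\cdot,0)$ on $(0,\ell)$ and zero elsewhere.
Inverting the Fourier transform, we get
\[
\varphi'+i\lambda\varphi=-i\lambda e^{i\lambda x}\,\mathbf 1_{(0,\ell)}
\]
in the sense of distributions on $\R$. Multiplying by $e^{i\lambda x}$ and
integrating, with $\varphi=0$ for $x<0$, gives
\[
u(x,0)=-i\sin\lambda x,\qquad v(x,0)=\cos\lambda x\qquad\text{on }(0,\ell).
\]

The space $K$ is closed under complex conjugation, so it contains
$w=\operatorname{Im}v$. Since $w=0$ on $F$, we have
$\int_W|\nabla w|^2=Q(w,w)=0$, and therefore $w\equiv0$. On $B$, where $u$
vanishes, $w=e^{\lambda y}\sin\lambda x$. Thus $\sin\lambda x=0$ almost
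everywhere on $B$, and the divergence theorem on the bounded domain $W$ gives
\[
0=\int_W\partial_y(\sin^2\lambda x)=\int_{\partial W}\nu_y\sin^2\lambda x
=\int_0^\ell\sin^2\lambda x\,dx>0,
\]
a contradiction. \qed

\end{document}
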